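\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\f}{\frac}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\ab}{(\alpha,\beta)}
\newcommand{\pab}{\alpha\phi(\beta/\alpha)}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bb}{\bar\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\K}{\mathcal K}

\begin{document}
\title{On $\ab$-metrics of scalar flag curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beltrami's theorem fails in Finsler geometry, already for Randers metrics. We show that Randers metrics are the only exception among regular $\ab$-metrics in dimension $n\geq3$. Every other such metric of scalar flag curvature comes from a Riemannian space form by $\b$-deformations and is locally projectively flat. This proves the regular case of a conjecture of G.~Yang, and completes the local classification of regular $\ab$-metrics of scalar or constant flag curvature in these dimensions. An example shows that the conjecture fails for singular metrics.
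\end{abstract}

\section{Introduction}
Flag curvature is the Finslerian counterpart of sectional curvature. A Finsler metric is of {\it scalar flag curvature} if the curvature of a flag depends only on its pole, and it is {\it locally projectively flat} if its geodesics are straight lines in suitable local coordinates. The second property implies the first. For Riemannian metrics in dimension $n\geq3$ the converse holds by the theorems of Schur and Beltrami, but in general it does not.

The best known counterexamples are {\it Randers metrics} $F=\a+\b$, where $\a$ is a Riemannian metric and $\b$ is a $1$-form. D.~Bao, C.~Robles and Z.~Shen classified those of constant flag curvature \cite{BRS}. Recently Y.~Feng gave an explicit local normal form for all those of scalar flag curvature in dimension $n\ge3$ \cite{Feng}.

Randers metrics belong to the class of {\it $\ab$-metrics}
$$F=\pab,$$
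where $\phi(s)$ is a smooth positive function. We normalize $\phi(0)=1$ and write $b:=\|\b\|_\a$. The projectively flat $\ab$-metrics in dimension $n\geq3$ were characterized by Shen \cite{Shen} and determined by C.~Yu \cite{Yu1}. Apart from Randers metrics and trivial cases, they satisfy
\begin{equation}\label{ode}
P(s^2)\phi''=(k_1+k_2s^2)(\phi-s\phi'),\qquad P(t):=1+(k_1+k_3)t+k_2t^2,
\end{equation}
with constants $k_2\neq k_1k_3$. B.~Li and Shen found those of constant flag curvature \cite{LS}.

Without projective flatness, the curvature equations have been solved for particular functions $\phi$. L.~Zhou proved that a square metric $(\a+\b)^2/\a$ of constant flag curvature is locally projectively flat \cite{Zhou}. Shen and G.~Yang extended this to scalar flag curvature \cite{SYa}, and X.~Zhang treated the metric $\a^2/(\a-\b)$ \cite{Zhang}. In 2013, Yang settled the case of quadratic $\phi$ and also proved the following.

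\begin{theorem}\cite{Yang}\label{yang}
Let $F=\pab$ be a Finsler metric in dimension $n\geq3$. If $\phi$ satisfies (\ref{ode}) with $k_2\neq k_1k_3$ and $\b$ is closed, then scalar flag curvature is equivalent to local projective flatness.
\end{theorem}

At the end of the introduction of \cite{Yang}, he conjectured that in dimension $n\geq3$ every $\ab$-metric of scalar flag curvature, regular or singular, is locally projectively flat unless it is of Randers or Kropina type. Our main result proves this for all regular metrics.

\begin{theorem}\label{main1}
Let $F=\pab$ be a Finsler metric on a connected manifold $M$ of dimension $n\geq3$, and let $I$ be the set of values of $\b/\a$. Then $F$ is of scalar flag curvature if and only if one of the following holds:
\begin{enumerate}[(1)]
\item $F$ is a Randers metric, possibly Riemannian, of scalar flag curvature;
\item $\a$ is flat and $\b$ is parallel;
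\item $\phi$ satisfies (\ref{ode}) on $I$ with $k_2\neq k_1k_3$, the metric $\ba$ has constant sectional curvature, and $\bb$ is closed and conformal with respect to $\ba$, where
\begin{equation}\label{deform}
\ba=\nu(b^2)\sqrt{\a^2+(k_1+k_3+k_2b^2)\b^2},\qquad\bb=\nu(b^2)\sqrt{P(b^2)}\,\b,
\end{equation}
and $\nu(b^2)=\exp\int_0^{b^2}\f{k_3+k_2t}{2P(t)}\,dt$.
\end{enumerate}
In cases (2) and (3), $F$ is locally projectively flat.
\end{theorem}

The metrics in case (1) are listed in \cite{Feng}, so the local classification is complete. Combining the theorem with \cite{LS}, we also settle the case of constant curvature.

\begin{corollary}\label{cor}
Let $F=\pab$ be a Finsler metric of constant flag curvature $K$ on a connected manifold of dimension $n\geq3$. Then $F$ is a Randers metric, or $F$ is locally Minkowskian, or $K=0$ and $F$ is a locally projectively flat square metric
\begin{equation}\label{square}
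F=\f{\big(\sqrt{\a^2+c_1\b^2}+c_2\b\big)^2}{\sqrt{\a^2+c_1\b^2}},\qquad c_1,c_2\in\RR,\quad c_2\neq0.
\end{equation}
\end{corollary}

The first and the last family are described explicitly in \cite{BRS} and \cite{SYi}.

Case (3) of Theorem \ref{main1} uses Yu's method of {\it $\b$-deformations}: one stretches $\a$ in the direction of $\b$, changes the result conformally, and rescales $\b$. Yu used it to trace the projective flatness \cite{Yu1} and the dual flatness \cite{Yu2} of an $\ab$-metric back to a Riemannian metric, and (\ref{deform}) is his deformation. In those papers the equations for $\a$, $\b$ and $\phi$ were known in advance. Here they have to be found, so we first study the degenerate metric $\a^2-b^{-2}\b^2$. This step applies even to the {\it general $\ab$-metrics} of \cite{YZ}, in which $\phi$ may also depend on the point.

\begin{theorem}\label{main2}
Let $F$ be a general $\ab$-metric in dimension $n\geq3$ whose norm at a point $o$ is not a Randers norm. Then $F$ is of scalar flag curvature near $o$ if and only if there are coordinates $(z,x^1,\dots,x^{n-1})$ near $o$ such that:
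\begin{enumerate}[(i)]
\item $\b$ is a multiple of $dz$, and $\a^2-b^{-2}\b^2$ is a multiple of a Riemannian metric $h=h_{jl}(x)dx^jdx^l$ of constant curvature $\kappa$;
\item $F=|\dot x|_h\,L(z,q)$ with $q=\dot z/|\dot x|_h$, and $\Phi:=(L_z-qL_{zq})/L_{qq}$ satisfies
\begin{equation}\label{basic}
2q\Phi_{zq}+2\Phi\Phi_{qq}-\Phi_q^2-4\Phi_z=4\kappa.
\end{equation}
\end{enumerate}
\end{theorem}

For metrics assumed to be spherically symmetric, an equation characterizing scalar flag curvature was found by L.~Huang and X.~Mo \cite{HM}. What is new in Theorem \ref{main2} is that the symmetry is forced.

We prove Theorem \ref{main2} in Section \ref{s3}, starting from an identity of Mo and Shen \cite{MS}. In Section \ref{s4} we solve (\ref{basic}) for $\ab$-metrics. There we extend to an unknown smooth $\phi$ the divisibility argument used for special $\phi$ in \cite{CST,Yang}. Theorem \ref{main1} is proved in Section \ref{s5}. Section \ref{s6} contains examples, including a counterexample to the singular case of the conjecture.

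\section{Preliminaries}\label{s2}
Finsler metrics are smooth and strongly convex on $TM\backslash\{0\}$, except in Example \ref{sing}. See \cite{CS} for the basic notions. For an $\ab$-metric with $n\geq3$, strong convexity means
\begin{equation}\label{convex}
\phi-s\phi'>0,\qquad\Delta:=\phi-s\phi'+(b^2-s^2)\phi''>0\qquad(|s|\leq b).
\end{equation}
A point is a {\it Randers point} if the norm at that point is a Randers norm. Euclidean norms are included.

Consider a geodesic with an arbitrary parameter $t$ and velocity $y$. Its normal bundle $TM/\RR y$ carries the angular metric $\langle\,,\rangle=FF_{y^jy^l}dx^jdx^l$ and a compatible covariant derivative $\nabla$. A variation through geodesics gives a section $J$ of this bundle with
\begin{equation}\label{jacobi}
\nabla^2J-(\dot F/F)\nabla J+\mathbf R_yJ=0.
\end{equation}
Scalar flag curvature means that $\mathbf R_y=KF^2\,\mathrm{Id}$ on $TM/\RR y$ for a function $K$. The following criterion is classical, see \cite{Fels}. It shows in particular that this property depends only on the unparametrized geodesics.

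\begin{lemma}\label{wil}
Write (\ref{jacobi}) as $\ddot J=A\dot J+BJ$ in any frame. Then $\mathbf R_y$ is scalar if and only if $B-\f12\dot A+\f14A^2$ is scalar.
\end{lemma}
\begin{proof}
We have $\f d{dt}-\f A2=\nabla-\f{\dot F}{2F}$. Applied to a solution $J$, the square of the left side gives $(B-\f12\dot A+\f14A^2)J$. The square of the right side gives $-\mathbf R_yJ$ plus a scalar function times $J$.
\end{proof}

The {\it Matsumoto torsion} $\mathbf M$ is the trace-free part of the Cartan torsion, regarded as a cubic form on $TM/\RR y$. We always evaluate it at the unit vector $y/F$. We need two known results.

\begin{lemma}\cite{MS}\label{moshen}
If $F$ is of scalar flag curvature $K$, then $\nabla^2\mathbf M+K\mathbf M=0$ along every unit speed geodesic.
\end{lemma}

\begin{lemma}\cite{Yu1}\label{yu}
Let $F=\pab$ be a Finsler metric with $n\geq3$, where $\phi$ satisfies (\ref{ode}) with $k_2\neq k_1k_3$. If $\ba$ in (\ref{deform}) has constant curvature and $\bb$ is closed and conformal with respect to $\ba$, then $F$ is locally projectively flat.
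\end{lemma}

Note that $P(s^2)>0$ on $[-b,b]$ whenever (\ref{ode}) holds there, so (\ref{deform}) is well defined. Indeed, at a zero of $P(s^2)$ we would have $k_1+k_2s^2=0$ by (\ref{convex}), hence $1+k_3s^2=0$ and $k_2=k_1k_3$.

\medskip
Now let $F$ be a general $\ab$-metric, near a point where $\b\neq0$. We call coordinates $(z,x^1,\dots,x^{n-1})$ {\it adapted} if $\pa_z$ is parallel to the $\a$-dual of $\b$. Rescale $\b$ to
$$\eta=dz-a_j(z,x)dx^j,$$
and let $h=h_{jl}(z,x)dx^jdx^l$ be $\a^2-b^{-2}\b^2$ times any positive function. Write $|\cdot|$ for the norm of $h$. For $y=(\dot z,\dot x)$ with $\dot x\neq0$,
$$F=|\dot x|\,L(z,x,q),\qquad q=\eta(y)/|\dot x|.$$
Put $p=L_q$ and $\rho=L-qL_q$. By strong convexity $L_{qq}>0$ and $\rho>0$. So we may regard $\rho$ as a function of $(z,x,p)$, where $p_-<p<p_+$ and $p_\pm=\pm F(\pm\pa_z)$. Then
$$q=-\rho_p,\qquad L=\rho-p\rho_p,\qquad k:=-\rho_{pp}=1/L_{qq}>0.$$

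The dual unit sphere consists of the covectors $p\eta+\pi_jdx^j$ with $|\pi|^2=f:=\rho^2$. It is a smooth hypersurface of revolution with positive curvature. Hence $f$ is smooth in $(z,x,p)$ up to $p=p_\pm$, where it has simple zeros. Define
\begin{equation}\label{cm}
c:=\rho^3k=\tfrac14(f_p^2-2ff_{pp}),\qquad m:=\f{c_p}c=-\f{ff_{ppp}}{2c}.
\end{equation}
As $p\to p_\pm$, the function $c$ has a positive limit and $m\to0$. A point is a Randers point if and only if its dual unit sphere is an ellipsoid, that is, if and only if $m=0$ for all $p$. In particular, the non-Randers points form an open set.

We use the notation
$$E_j=\pa_j+a_j\pa_z,\qquad[E_j,E_l]=\Omega_{jl}\pa_z,\qquad\gamma_j=\pa_za_j,$$
$$D_j=E_j-p\gamma_j\pa_p,\qquad N_j=\pa_pD_j\ln\rho.$$
A subscript $u$, $v$ or $w$ on $a,\gamma,E,D,N$ means contraction with that vector, and $h_z=\pa_zh$. Geodesics with $\dot x\neq0$ are parametrized so that $u:=\dot x$ has $|u|=1$. Thus $y=q\pa_z+E_u$ and $F=L$.

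\begin{lemma}\label{geo}
The geodesics satisfy
$$\dot z=a_u-\rho_p,\qquad\dot p=\rho_z-p\gamma_u+\tfrac12\rho h_z(u,u),\qquad h(\dot u,w)=\K(w)\quad(w\perp u),$$
where
$$\K(w)=\rho_ph_z(u,w)+D_w\ln\rho+\f p\rho\,\Omega(u,w)+T(u,w).$$
The term $T$ is independent of $p$. It vanishes at points where $a_j=0$ and all $x$-derivatives of $h$ vanish, and it vanishes identically if $h_{jl}=\delta_{jl}$. In particular,
\begin{equation}\label{Kp}
\K_p(w)=-kh_z(u,w)+N_w+L\rho^{-2}\Omega(u,w).
\end{equation}
\end{lemma}
\begin{proof}
We have $F=p(\dot z-a_j\dot x^j)+\rho|\dot x|$, and the right side is stationary in $p$. So $p$ may be held fixed when taking first derivatives of $F$. The Euler--Lagrange equation for $z$ is the formula for $\dot p$. The one for $x^j$ is
$$\f d{dt}\big(\rho h_{jl}u^l-pa_j\big)=\pa_j\rho+\tfrac12\rho(\pa_jh)(u,u)-pu^l\pa_ja_l.$$
Contracting with $w^j$ and inserting $\dot z$ and $\dot p$, we get the stated formula with
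$$T=-h(\Gamma(u,u),w)-a_uh_z(u,w)+\tfrac12a_wh_z(u,u),$$
where $\Gamma$ denotes the Christoffel symbols of $h$ at fixed $z$.
\end{proof}

The next lemma is a form of the semi-C-reducibility of Matsumoto and Shibata \cite{MSh}. We identify normal vectors with linear forms, and write $Z(e)$ for the trace-free part of $e^3$.

\begin{lemma}\label{mat}
The normal bundle is the orthogonal sum of $\RR\pa_z$ and $\{E_w:w\perp u\}$, with $\langle\pa_z,\pa_z\rangle=L/k$ and $\langle E_w,E_w\rangle=L\rho|w|^2$. If $e$ is the unit normal vector in the direction of $\pa_z$, then
$$\mathbf M=-\tfrac12m\sqrt{L/k}\;Z(e).$$
\end{lemma}
\begin{proof}
For $w\perp u$,
$$F(y+\lambda\pa_z+E_w)=L(q+\lambda)+\tfrac12|w|^2\{L(q+\lambda)-(q+\lambda)L_q(q+\lambda)\}+O(|w|^4).$$
So the fibre derivatives of $F$ on this hyperplane are
$$d^2F=L_{qq}\lambda^2+\rho|w|^2,\qquad d^3F=L_{qqq}\lambda^3-3qL_{qq}\lambda|w|^2.$$
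This gives the metric. The Cartan torsion at $y/F$ is $\f12F^2d^3F$ on $\ker dF$. Since $d^3F(y,\cdot,\cdot)=-d^2F$, passing to another complement of $y$ changes it only by a linear form times $d^2F$. Modulo such terms,
$$d^3F\equiv(L_{qqq}+3qL_{qq}^2/\rho)\lambda^3=-mk^{-2}\lambda^3.$$
It remains to substitute $\lambda=\sqrt{k/L}\,e$.
\end{proof}

\begin{lemma}\label{rot}
Suppose that $F$ is of scalar flag curvature. Then for $w\perp u$,
\begin{equation}\label{de}
\langle\nabla e,E_w\rangle=-\tfrac12\rho\sqrt{L/k}\;\K_p(w).
\end{equation}
If moreover $h_z\equiv0$, then
\begin{equation}\label{dde}
\big\langle\nabla^2e+(2\gamma_u-2\rho_{pz}-\dot k/k)\nabla e,\;E_w\big\rangle=-\rho\sqrt{Lk}\;\K_z(w).
\end{equation}
\end{lemma}
\begin{proof}
Vary the initial value of $p$ or of $z$, keeping the remaining initial values among $(z,x,p,u)$ fixed. The Jacobi field is $J=J_1e+E_v$, where
$$J_1=\sqrt{L/k}\,\{\delta z-a_j\delta x^j-qh(\delta x,u)\},\qquad v=\delta x-h(\delta x,u)u.$$
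At $t=0$ we have $\delta x=\delta\dot x=0$. Hence $v=\dot v=0$ and $h(\ddot v,w)=\delta\K(w)$ there. Pairing (\ref{jacobi}) with $E_w$ at $t=0$ gives
$$\big\langle J_1\nabla^2e+(2\dot J_1-J_1\dot L/L)\nabla e,\;E_w\big\rangle+L\rho\,\delta\K(w)=0.$$
For $\delta p=1$ we have $J_1=0$ and $\dot J_1=\sqrt{Lk}$, which gives (\ref{de}). For $\delta z=1$ we have $J_1=\sqrt{L/k}$ and $2\dot J_1/J_1=\dot L/L-\dot k/k+2(\gamma_u-\rho_{pz})$, which gives (\ref{dde}).
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{s3}
In the following five lemmas, $F$ is a general $\ab$-metric of scalar flag curvature on a small adapted chart without Randers points. We will show that the three terms in (\ref{Kp}) vanish.

\begin{lemma}\label{step1}
If $n\geq4$, then $h_z$ is a multiple of $h$, $\Omega=0$ and $mN_j=0$.
\end{lemma}
\begin{proof}
Take a unit speed geodesic along which $m\neq0$, and write $e'=\nabla e$. By Lemmas \ref{moshen} and \ref{mat}, there are linear forms $l_1,l_2$ on the normal space with
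$$e\,e'^2+e^2l_1=l_2\,\langle\cdot,\cdot\rangle.$$
Hence $l_2$ is a multiple of $e$. Divide by $e$ and restrict to $e^\perp$. Then $e'^2$ is a multiple of a positive definite form on a space of dimension $n-2\geq2$, so it vanishes there. As $e'\perp e$, we get $e'=0$.

By (\ref{de}), the expression (\ref{Kp}) vanishes for all orthonormal $u,w$ wherever $m\neq0$. Replacing $u$ by $-u$ gives $N_w=0$. Exchanging $u$ and $w$ then gives $h_z(u,w)=\Omega(u,w)=0$. The last two conditions do not involve $p$, and over every point of the chart $m\ne0$ for some $p$.
\end{proof}

For $n=3$ the same identity gives only a first integral. Let $(u,w)$ be a positive $h$-orthonormal basis, and write $\nabla e=\vartheta E_w/\sqrt{L\rho}$ and $\K=\K(w)$. By (\ref{de}),
$$\Pi:=-2\vartheta/k=S\K_p,\qquad S:=\sqrt{\rho/k^3}=\rho^5c^{-3/2}.$$
The trace-free cubic forms now make up a plane, in which $Z(e)$ has constant length and turns three times as fast as $e$. By Lemma \ref{moshen}, the Wronskian $\mathbf M\wedge L^{-1}\nabla\mathbf M$ is constant along geodesics. By Lemma \ref{mat}, this says
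\begin{equation}\label{first}
X(m^2\Pi)=0,
\end{equation}
where $X=d/dt$ is the vector field on the space of $(z,x,p,u)$ given by Lemma \ref{geo}.

\begin{lemma}\label{step2}
If $n=3$, then $h_z$ is a multiple of $h$.
\end{lemma}
\begin{proof}
Fix a point. Choose the $x^j$ to be normal coordinates for $h$ at the given value of $z$, and add a linear function of $x$ to $z$. In this way we arrange that $h_{jl}=\delta_{jl}$, $a_j=0$ and the first $x$-derivatives of $h$ vanish at the point.

Define an angle $\psi$ by $h^{1/2}u=(\cos\psi,\sin\psi)$. Then $m^2\Pi$ is a trigonometric polynomial in $\psi$ of degree at most $2$, with coefficients depending on $(z,x,p)$. After a rotation, at our point
$$h_z(u,u)=\sigma\cos2\psi+\mathrm{const},\qquad h_z(u,w)=-\sigma\sin2\psi.$$
There we also have $\dot\psi=\K+\f12\dot zh_z(u,w)$ and $\dot z=-\rho_p$. So, modulo terms of degree at most $1$,
$$X\equiv\tfrac12\sigma(\rho\cos2\psi\,\pa_p-\rho_p\sin2\psi\,\pa_\psi),\qquad m^2\Pi\equiv\sigma G\sin2\psi,\qquad G:=\f{m^2\rho^2}{\sqrt c}.$$
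The part of degree $4$ in (\ref{first}) is $\f14\sigma^2(\rho G_p-2\rho_pG)\sin4\psi$. If $\sigma\neq0$, then $m^2/\sqrt c$ is independent of $p$. It tends to $0$ as $p\to p_+$, so the point is a Randers point. Hence $\sigma=0$.
\end{proof}

From now on we choose the conformal factor of $h$ so that $h_z=0$. When $n=3$ we also use isothermal coordinates and take $h_{jl}=\delta_{jl}$. The coordinate $z$ may still be replaced by any $\tilde z(z,x)$ with $\tilde z_z\neq0$.

\begin{lemma}\label{step3}
If $n=3$, then $mN_j=0$.
\end{lemma}
\begin{proof}
Put $D=D_1+iD_2$, $\gamma=\gamma_1+i\gamma_2$, $g=D\ln\rho$ and $N=g_p=N_1+iN_2$. Note that
\begin{equation}\label{comm}
\pa_pD=(D-\gamma)\pa_p.
\end{equation}
By Lemma \ref{geo},
$$X=D_u+\K\pa_\psi+\rho_z\pa_p-\rho_p\pa_z,\qquad\K=\mathrm{Im}(ge^{-i\psi})+\Omega_{12}\,p/\rho.$$
Equation (\ref{dde}) becomes
\begin{equation}\label{second}
X\Pi+2(\gamma_u-\rho_{pz})\Pi=2S\K_z.
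\end{equation}
If $A$ and $A_0$ are independent of $\psi$, the coefficient of $e^{-2i\psi}$ in $X\{\mathrm{Im}(Ae^{-i\psi})+A_0\}$ is $(DA-gA)/4i$. Taking this coefficient in (\ref{second}) and (\ref{first}), we obtain
$$D(SN)=(g-2\gamma)SN,\qquad D(m^2SN)=g\,m^2SN.$$

Suppose that $mN\neq0$ on an open set, and put
$$C=D\ln c,\qquad V=4g+2\gamma-C,\qquad Y=\rho^2N.$$
The two equations give $Dm=\gamma m$, so $C_p=0$ by (\ref{comm}). Since $D\ln S=5g-\f32C$, we get
\begin{equation}\label{NV}
V_p=4N,\qquad DN=(\tfrac12C-V)N,\qquad(DV)_p=(\tfrac12C-\gamma-V)V_p.
\end{equation}
By (\ref{comm}) we also have $D\rho_{pp}=(g\rho)_{pp}+2\gamma\rho_{pp}$. Inserting this in $C=3g+D\rho_{pp}/\rho_{pp}$ gives
\begin{equation}\label{Yp}
Y_p=c\rho^{-2}V.
\end{equation}
Apply $D$ to (\ref{Yp}), using (\ref{comm}) and $DY=(2g+\f12C-V)Y$. The result is
$$(2g+\tfrac12C-V+\gamma)Y_p-2NY=(C-2g)Y_p+c\rho^{-2}DV.$$
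By (\ref{Yp}) this simplifies to
$$(\tfrac12C-\gamma)V-DV=2Y^2/c.$$
Now differentiate in $p$. By (\ref{NV}) the left side gives $4NV$, and by (\ref{Yp}) the right side gives $4NV-2mY^2/c$. Thus $mY^2=0$, a contradiction.
\end{proof}

\begin{lemma}\label{step4}
For all $n\geq3$ we have $N_j=0$.
\end{lemma}
\begin{proof}
On the open set where $N_j\neq0$ we have $f_{ppp}=0$ by (\ref{cm}) and Lemmas \ref{step1} and \ref{step3}. Hence $(D_jf)_{ppp}=0$ there as well.

Fix $(z,x)$, and let $O$ be the open set of those $p$ at which $N_j(z,x,\cdot)$ does not vanish to infinite order. The zeros of $N_j$ in $O$ are isolated. So on each component of $O$, both $f$ and $D_jf$ are polynomials in $p$ of degree at most $2$, and $N_j=\pa_p(D_jf/2f)$ is a nonzero rational function. Such a function cannot vanish to infinite order at an endpoint lying in $(p_-,p_+)$. Therefore $O$ is empty or equal to $(p_-,p_+)$. In the second case $(z,x)$ would be a Randers point.
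\end{proof}

\begin{lemma}\label{step5}
If $n=3$, then $\Omega=0$.
\end{lemma}
\begin{proof}
Choose $z$ so that $F(\pa_z)=1$, that is, $p_+=1$. By Lemma \ref{step4}, $D_jf/f$ is independent of $p$. At $p=1$ we have $f\equiv0$ and $f_p\neq0$, so $\gamma_j=0$. Thus $D_j=E_j$, and $a_j$ and $\Omega$ are independent of $z$.

Suppose that $\Omega_{12}\neq0$ on a connected open set. There, a function annihilated by $E_1$ and $E_2$ is also annihilated by $\pa_z$, so it depends only on $p$. Applying this to $\pa_p\ln\rho$ gives $\rho=e^{\lambda(z,x)}\rho_0(p)$. Hence $m$ and $L/k$ depend only on $p$, and
$$m^2\Pi=m^2SL\rho^{-2}\Omega_{12}=e^{-2\lambda}\Omega_{12}\,G_0(p),\qquad G_0\not\equiv0.$$
This is independent of $\psi$, so the part of degree $1$ in (\ref{first}) says $E_j(m^2\Pi)=0$. Therefore $e^{-2\lambda}\Omega_{12}$ is constant and $\lambda_z=0$.

So $F$ is independent of $z$. Along each geodesic, $\pa_z$ is a Jacobi field and $p$, $m$ and $L/k$ are constant. Take a geodesic with $m\neq0$. With respect to $F$-arclength, both $e$ and $Z(e)$ are annihilated by $\nabla^2+K$. Pairing these equations with $e$ and $Z(e)$ gives $K=\vartheta^2/L^2$ and $K=9\vartheta^2/L^2$. Hence $\vartheta=0$, which contradicts $\K_p=L\rho^{-2}\Omega_{12}\neq0$.
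\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $F$ be of scalar flag curvature near $o$. Since $o$ is not a Randers point, $\b\neq0$ at $o$ and the lemmas above apply. As $\Omega=0$, the distribution $\ker\b$ is integrable, and we may choose $z$ so that $a_j=0$. By Lemma \ref{step4}, $\pa_jf/f$ is independent of $p$. It follows that $p_\pm$ are independent of $x$ and that $\rho=e^{\lambda(z,x)}\rho_0(z,p)$.

Now $\K_p=0$ by (\ref{Kp}), so $\nabla e=0$ by (\ref{de}). Then (\ref{dde}) gives $\K_z=0$, that is, $\pa_j\pa_z\lambda=0$. Thus $\lambda=\lambda_1(z)+\lambda_2(x)$. After replacing $h$ by $e^{2\lambda_2}h$, we have $F=|\dot x|_hL(z,q)$ with $h=h(x)$.

It remains to decide when a metric of this form is of scalar flag curvature. By Lemma \ref{geo}, its geodesics consist of a unit speed geodesic $x(t)$ of $h$ and a solution of $\ddot z=\Phi(z,\dot z)$. Modulo $y$, a Jacobi field is a pair $(\zeta,v)$, where $\ddot\zeta=\Phi_q\dot\zeta+\Phi_z\zeta$ and $v$ is a normal Jacobi field of $h$. In the frame formed by $\pa_z$ and an $h$-parallel frame of $u^\perp$, the matrix in Lemma \ref{wil} is block diagonal, with blocks
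$$\Phi_z-\tfrac12(q\Phi_{zq}+\Phi\Phi_{qq})+\tfrac14\Phi_q^2\qquad\text{and}\qquad-R^h(\cdot,u)u.$$
The first depends only on $(z,q)$ and the second only on $(x,u)$. So the matrix is always scalar if and only if both blocks equal the same constant $-\kappa$. The directions with $\dot x=0$ follow by continuity.
\end{proof}

\section{Solutions of equation (\ref{basic})}\label{s4}
From now on $F=\pab$, with $\phi$ independent of the point. Define
$$\mu(s):=\f{\phi''}{\phi-s\phi'-s^2\phi''}.$$
By (\ref{convex}), $\mu$ is a smooth map from $I$ to the projective line $\RR\cup\{\infty\}$. Moreover $\mu(0)$ is finite and $1+s^2\mu\neq0$. Equation (\ref{ode}) is equivalent to
\begin{equation}\label{mob}
\mu=\f{k_1+k_2s^2}{1+k_3s^2}.
\end{equation}
The function $\mu$ equals a constant $c_1$ on $[-b,b]$ if and only if $\phi=\sqrt{1+c_1s^2}+c_2s$ there. By taking even and odd parts, every Randers norm of the form $\pab$ has such a $\phi$. So {\it a point is a Randers point if and only if $\mu$ is constant on $[-b,b]$.}

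In the rest of this section, $F$ is of scalar flag curvature near a non-Randers point.

\begin{lemma}\label{warp}
The coordinates in Theorem \ref{main2} can be chosen so that
$$\a^2=\e(z)dz^2+R(z)h,\qquad\b=dz,\qquad\e=b^{-2}.$$
\end{lemma}
\begin{proof}
We have $\a^2=A_1\dot z^2+R|\dot x|^2$ and $\b=A_2\dot z$, with coefficients depending on $(z,x)$. For fixed $z$, $\dot z$ and $|\dot x|$, the value of $F$ is independent of $x$. Taking $\dot z=0$ gives $R=R(z)$. Differentiating in $x^j$ then gives
$$(\pa_jA_1)\,s(\phi-s\phi')+2A_2(\pa_jA_2)\,\phi'=0\qquad(|s|<b).$$
If $\pa_jA_2\neq0$, this forces $\phi=\sqrt{1+c_1s^2}$, which is excluded. So $\pa_jA_2=0$ and $\pa_jA_1=0$. Now reparametrize $z$.
\end{proof}

For $q\neq0$, put
$$\xi:=s^{-2}=\e+Rq^{-2},\qquad\Lambda:=\f1{\e+\mu}=\f{\phi-s\phi'-s^2\phi''}{\e\Delta},$$
$$Q:=R'(\xi-\e)-R\e',\qquad H:=Q\Lambda.$$
Note that $\Lambda$ is smooth for $|s|\leq b$. The quantity $\rho=L-qL_q$ is constant along geodesics, and
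$$\rho^2=R(1-\e s^2)(\phi-s\phi')^2.$$
Differentiating along a geodesic gives
$$R\f{d\xi}{dz}=-Q\,\f{\xi(\phi-s\phi')}{\e\Delta}=-Q-(\xi-\e)H.$$
On the other hand, $d\xi/dz=\e'+R'q^{-2}-2R\Phi q^{-4}$. Hence
\begin{equation}\label{Phi}
\Phi=\f{q^2(2R'+H)}{2R}=\f{R'}Rq^2+\f12(R'-\e'q^2)\Lambda.
\end{equation}
In terms of $w=q^{-2}$ and $\Theta(z,w)=-2w\Phi$, equation (\ref{basic}) reads
$$2\Theta_{zw}+2w\Theta\Theta_{ww}+\Theta\Theta_w-w\Theta_w^2=4\kappa.$$
Here $\Theta=-(2R'+H)/R$ and $\xi=\e+Rw$. Regarding $H$ as a function of $(z,\xi)$ for each sign of $s$, we obtain
\begin{equation}\label{H}
2\{Q+(\xi-\e)H\}H_{\xi\xi}-(\xi-\e)H_\xi^2+(2R'+H)H_\xi-2RH_{z\xi}=4\kappa R.
\end{equation}

\begin{lemma}\label{const}
If $\e$ is constant, then $\a$ is flat and $\b$ is parallel.
\end{lemma}
\begin{proof}
Write $R=r^2$ and $v=q/r$. Then $L=r\ell(v)$ for a function $\ell$, and
\begin{equation}\label{U}
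\Phi=rr'\{v^2+U(v)\},\qquad U:=\f{\ell-v\ell'}{\ell''}>0.
\end{equation}
Equation (\ref{basic}) becomes
\begin{equation}\label{Ueq}
2rr''(vU'-2U)+r'^2(2UU''-U'^2)=4\kappa.
\end{equation}
Suppose that $r'\neq0$ at some $z$. Let $c_0$ be the value of $rr''/r'^2$ there, and put $T=vU''-U'$. Differentiating (\ref{Ueq}) in $v$ gives
$$UU'''=-c_0T,\qquad T'=vU'''=-c_0vT/U.$$
So $T$ does not change sign, and $U''$ is monotone on $\RR$.

By (\ref{Phi}), $U=v^2+\Lambda$. Since $s=\pm(\e+v^{-2})^{-1/2}$, the function $\Lambda$ is smooth in $v^{-2}$ near $v=\pm\infty$. Hence $U''\to2$ at both ends, and so $U''\equiv2$. Then $\Lambda$ is affine in $v$ and bounded. Thus $\mu$ is constant, which is excluded. Therefore $r'\equiv0$, and $\kappa=0$ by (\ref{Ueq}).
\end{proof}

When $\e$ varies, (\ref{H}) is a family of differential equations for the single function $\mu$. The pole $\mu=-\e$ moves with the parameter, and this determines $\mu$.

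\begin{lemma}\label{nonconst}
If $\e'(z_0)\neq0$, then (\ref{mob}) holds for $|s|\leq b(z_0)$ with constants $k_2\neq k_1k_3$. Moreover, $B:=b^2$ satisfies
\begin{equation}\label{R}
\f{R'}R=\f{(1+k_1B)B'}{BP(B)}\qquad\text{at }z_0.
\end{equation}
\end{lemma}
\begin{proof}
Let $O$ be the nonempty open set of those $s$ with $0<|s|<b(z_0)$ at which $d\mu\neq0$. For $z$ near $z_0$, $Q$ is a nonzero polynomial in $\xi$ of degree at most one, since its value at $\xi=\e$ is $-R\e'$. Where $\mu$ is finite, the coefficient of $\mu_{\xi\xi}$ in (\ref{H}) is
$$-2Q^2(\xi+\mu)/(\e+\mu)^3.$$
So on a dense open subset of $O$, the function $\mu(\xi)$ is finite and solves a regular analytic differential equation. Hence it is analytic there. Fix a small interval in this subset. On it, (\ref{H}) holds for all $z$ near $z_0$.

\smallskip
{\it Step 1: $\xi$ is a rational function of $\mu$.} The ring $\mathcal A=\CC[\xi,\mu,\mu_\xi,\mu_\xi^{-1},\mu_{\xi\xi}]$ consists of analytic functions on our interval, so it is an integral domain. For fixed $z$, the left side of (\ref{H}) is a polynomial in $(\e+\mu)^{-1}$ with coefficients in $\mathcal A$. Its term of highest order comes from the first two summands and equals
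$$(4-1)(\xi-\e)Q^2\mu_\xi^2\,(\e+\mu)^{-4}.$$
Multiplying (\ref{H}) by $(\e+\mu)^4$, we find
\begin{equation}\label{div}
(\xi-\e)Q^2\in(\e+\mu)\mathcal A\qquad\text{for every $z$ near }z_0.
\end{equation}

Let $\Sigma\subset\CC^2$ be the image under $(\xi,\mu)$ of the irreducible affine variety with coordinate ring $\mathcal A$. By Chevalley's theorem, $\Sigma$ contains a dense Zariski open subset of its Zariski closure $\overline\Sigma$. By (\ref{div}), each of the infinitely many lines $\mu=-\e(z)$ meets $\Sigma$ only at points where $\xi=\e$ or $Q=0$. So $\overline\Sigma\neq\CC^2$, and $\overline\Sigma$ is an irreducible curve.

Neither coordinate is constant on this curve, and it is not the line $\xi+\mu=0$. Hence, for all but finitely many values of $\e(z)$, every point of $\overline\Sigma$ with $\mu=-\e$ lies in $\Sigma$ and has $\xi\neq\e$. Such a point satisfies $Q=0$, so there is at most one. The equation of $\overline\Sigma$ therefore has degree one in $\xi$. Thus $\xi=\chi(\mu)$ for a nonconstant rational function $\chi$, and
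\begin{equation}\label{root}
Q\big(z,\chi(-\e(z))\big)=0
\end{equation}
for all but finitely many $z$ near $z_0$.

\smallskip
{\it Step 2: $\chi$ has degree one.} Equation (\ref{H}) is now an identity between rational functions of $\mu$, with $\pa_\xi=\chi'(\mu)^{-1}\pa_\mu$. Suppose that $\chi$ takes a finite value $\xi_0$ with multiplicity $d\geq2$ at some $\mu_0\in\CC\cup\{\infty\}$. By (\ref{root}) we can fix $z$ with $\e\neq\xi_0$, $\e\neq-\mu_0$ and $Q_0:=Q(z,\xi_0)\neq0$.

Use the local coordinate $\tau=(\e+\mu)^{-1}-(\e+\mu_0)^{-1}$. Then $\xi-\xi_0$ has a zero of order $d$, the functions $H$ and $H_z$ are holomorphic, and $H=H_0+Q_0\tau+O(\tau^2)$. So $H_\xi$ has a pole of order $d-1$, $H_{z\xi}$ has a pole of at most that order, and
$$\f{H_{\xi\xi}}{H_\xi^2}=\f{1-d}{Q_0\tau}\,(1+O(\tau)).$$
Dividing (\ref{H}) by $H_\xi^2$, we get
$$\lim_{\tau\to0}\f{2(1-d)\{Q+(\xi-\e)H\}}{Q_0\tau}=\xi_0-\e.$$
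The expression in braces is a constant plus $(\xi_0-\e)Q_0\tau+O(\tau^2)$. The constant must vanish, and then $2(1-d)=1$, which is absurd. So $\infty$ is the only possible critical value of $\chi$. The Riemann--Hurwitz formula gives $2\deg\chi-2\leq\deg\chi-1$, hence $\deg\chi=1$.

\smallskip
{\it Step 3: continuation.} The Schwarzian derivative of $\mu$ with respect to $s^2$ vanishes on a dense subset of $O$, hence on $O$. So $\mu$ is a M\"obius function of $s^2$ on each component of $O$. Such a function has nonzero differential at every $s\neq0$. Therefore each component is one of the two intervals $0<\pm s<b(z_0)$.

As $\mu(0)$ is finite, (\ref{mob}) holds on one of them with $k_2\neq k_1k_3$. Then $\mu''(0)\neq0$, so the other interval is also a component. The constants agree, because they are determined by the Taylor series of $\mu$ at $0$.

Finally, (\ref{mob}) gives $\chi(-\e)-\e=-P(B)/\{B(1+k_1B)\}$. So (\ref{root}) becomes $R'BP(B)=R(1+k_1B)B'$, and this holds at $z_0$ by continuity.
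\end{proof}

\section{Proof of Theorem \ref{main1}}\label{s5}
We first identify the effect of the deformation (\ref{deform}).

\begin{lemma}\label{last}
In the situation of Lemma \ref{nonconst}, near $z=z_0$ the metrics $F$ and $\ba$ have the same unparametrized geodesics, and $\bb$ is closed and conformal with respect to $\ba$.
\end{lemma}
\begin{proof}
Equation (\ref{R}) holds near $z_0$. Since
$$\f{1+k_1B}{BP(B)}=\f1B-\f{k_3+k_2B}{P(B)},$$
it says that $\nu^2R=c_0B$ for a constant $c_0>0$. Thus $\ba^2=\bar\e\,dz^2+\bar Rh$ with $\bar\e=\nu^2P(B)/B$ and $\bar R=c_0B$. Setting $d\tau=\sqrt{\bar\e}\,dz$, we have
$$\ba^2=d\tau^2+c_0b^2h,\qquad\bb=b\,d\tau.$$
So the covariant derivative of $\bb$ is $db/d\tau$ times the metric tensor of $\ba$.

By (\ref{mob}) and (\ref{R}), $H=RB'(\xi+k_3)/P(B)$. Hence (\ref{Phi}) gives
$$\Phi=\f{B'}{2P(B)}\left\{\f{3+(2k_1+k_3)B}B\,q^2+R\right\}=\left(\f{\bar R'}{\bar R}-\f{\bar\e'}{2\bar\e}\right)q^2+\f{\bar R'}{2\bar\e}.$$
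By (\ref{Phi}) with $\mu=0$, the last expression is the function $\Phi$ of $\ba$. The geodesics are determined by $h$ and $\Phi$, so they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
In case (2), $F$ is locally Minkowskian, and in case (3) it is locally projectively flat by Lemma \ref{yu}. So the conditions are sufficient.

Conversely, let $F$ be of scalar flag curvature. If $\mu$ is constant on $I$, we are in case (1). Assume that it is not. If $b$ is constant, there are no Randers points, and Lemma \ref{const} gives case (2).

Now let $b$ be nonconstant. As $M$ is connected, there are points with $d(b^2)\neq0$ at which $b$ approaches $\sup b$. All those with $b$ large enough are non-Randers points. By Lemma \ref{nonconst} and continuity, (\ref{mob}) holds on $I$ with $k_2\neq k_1k_3$. In particular, the only Randers points are the zeros of $\b$.

The conclusions of Lemma \ref{last} therefore hold wherever $d(b^2)\neq0$. They also hold on every open set where $b$ is constant. Indeed, on such a set $\b$ is zero or, by Lemma \ref{const}, parallel. Then $F$, $\a$ and $\ba$ have the same geodesics and $\bb$ is parallel.

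These two kinds of open sets have dense union in $M$. By continuity, $\bb$ is closed and conformal on $M$, and $F$ and $\ba$ are projectively equivalent on $M$. By Lemma \ref{wil}, $\ba$ is of scalar flag curvature. By Schur's theorem, it has constant sectional curvature. This is case (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $F$ is neither a Randers metric nor locally Minkowskian. By the proof above, $F$ is locally projectively flat, $b$ is nonconstant and $\phi$ solves (\ref{ode}). In particular $\phi$ is analytic on $I$.

The theorem of Li and Shen \cite{LS} states that, for $n\geq3$, a projectively flat $\ab$-metric of constant flag curvature which is not of Randers type, and whose $1$-form is not parallel, has $K=0$ and the form (\ref{square}). Apply it on a small open set where $d(b^2)\neq0$. We get
$$\phi=\big(\sqrt{1+c_1s^2}+c_2s\big)^2\big/\sqrt{1+c_1s^2}$$
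near $s=0$. The right side blows up at any zero of $1+c_1s^2$. By analyticity there is no such zero in $I$, and the formula holds on all of $I$.
\end{proof}

\section{Some explicit examples}\label{s6}
Throughout this section $M$ is connected and $n\geq3$.

\begin{example}
Randers metrics and the solutions of (\ref{ode}) have $\phi'''(0)=0$. So if $\phi'''(0)\neq0$ and $\b\not\equiv0$, then $F$ is of scalar flag curvature only when $\a$ is flat and $\b$ is parallel. This applies to $F=\a e^{\b/\a}$ and to
$$F=\a^{1-\lambda}(\a+\b)^\lambda,\qquad\lambda\in\RR\backslash\{0,1,2\}.$$
The case $\lambda=-1$ is the result of \cite{Zhang}. The case $\lambda=\f12$ is the metric $\sqrt{\a(\a+\b)}$, which by contrast has many dually flat examples \cite{Yu2}.
\end{example}

\begin{example}
The function $\phi=1+c_1s+s^2$ solves (\ref{ode}) with $(k_1,k_2,k_3)=(2,0,-3)$. So $F=\a+c_1\b+\b^2/\a$ is of scalar flag curvature if and only if
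$$\ba=(1-b^2)^{\f32}\sqrt{\a^2-\b^2}$$
has constant curvature and $\bb=(1-b^2)^2\b$ is closed and conformal. This recovers results of \cite{SYa,Yang}. The choice $c_1=2$, $\ba=|y|$, $\bb=\langle x,y\rangle$ gives Berwald's metric on the unit ball.
\end{example}

\begin{example}\label{sing}
Regularity cannot be dropped from Theorem \ref{main1}. On $\RR\times\RR^{n-1}$ take $\a^2=dz^2+e^{2z}|dx|^2$ and $\b=dz$. For $|\b|<\a$, let $F$ be the positive root of
$$F^2(F+\b)=(\a^2-\b^2)^{\f32}.$$
This is an $\ab$-metric. In the notation of (\ref{U}), we have $r=e^z$ and $v=\ell^{-2}-\ell$ with $\ell>0$. Hence
$$\ell-v\ell'=\f{3\ell}{2+\ell^3}>0,\qquad\ell''=\f{6\ell^5}{(2+\ell^3)^3}>0.$$
So $F$ is smooth and strongly convex away from the two directions $\pm\pa_z$. Further,
$$U=\f{(2+\ell^3)^2}{2\ell^4},\qquad U'=\f{4-\ell^3}{\ell^2},\qquad U''=\f{8+\ell^3}{2+\ell^3}.$$
Thus $2(vU'-2U)=-18/\ell$ and $2UU''-U'^2=18/\ell$, so (\ref{Ueq}) holds with $\kappa=0$. The last paragraph of the proof of Theorem \ref{main2} shows that $F$ is of scalar flag curvature on its domain.

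If $F$ were locally projectively flat, the expressions $G^jy^l-G^ly^j$ formed from its spray coefficients would be polynomial in $y$ in every coordinate system. Then $\Phi$ would be polynomial in $q$. This is impossible, because $U''$ is bounded and nonconstant. Finally, the indicatrix $(\a^2-\b^2)^{3/2}=1+\b$ does not lie on a quadric, so $F$ is of neither Randers nor Kropina type. Hence the conjecture of \cite{Yang} fails for singular metrics in every dimension $n\geq3$.
\end{example}

\end{document}
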